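\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that almost-greedy and semi-greedy bases coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bern\'a proved in \cite{B} that a Schauder basis of a Banach space is semi-greedy exactly when it is quasi-greedy and super-democratic. We give a short, self-contained proof with the same or better constants. Quasi-greediness is obtained in one step, by cutting the greedy set at its median, and the resulting bound is linear in the semi-greedy constant instead of quadratic.
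\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\X$ is a real or complex Banach space and $\mathcal B=(e_n)_{n=1}^\infty$ is a semi-normalized Schauder basis of $\X$. The coefficients of $x\in\X$ are written $x_n=e_n^*(x)$; they tend to zero. We put $\supp(x)=\{n: x_n\neq0\}$ and, for a finite set $A\subset\N$ and scalars $\varepsilon_n$ of modulus one,
$$P_A(x)=\sum_{n\in A}x_ne_n,\qquad \one_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n,\qquad \one_A=\sum_{n\in A}e_n.$$
The partial sum operators are $S_N=P_{\{1,\dots,N\}}$, with $S_0=0$, and $K_b=\sup_N\|S_N\|$ is the basis constant.

The \textit{Thresholding Greedy Algorithm} of S. V. Konyagin and V. N. Temlyakov \cite{KT} lists $\supp(x)$ by decreasing value of $|x_n|$, with the smaller index first in case of a tie. The first $m$ indices of the list form the \textit{greedy set} $A_m(x)$, where $A_0(x)=\emptyset$, and $\mathcal G_m(x)=P_{A_m(x)}(x)$. A \textit{Chebyshev-greedy sum} $\mathcal{CG}_m(x)$ is a best approximation to $x$ from the span of $\{e_n:n\in A_m(x)\}$. If $m>|\supp(x)|$, both sums are equal to $x$ and there is nothing to estimate, so we always assume $m\le|\supp(x)|$. The errors of these sums are compared with
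$$\sigma_m(x)=\inf\{\|x-z\|:|\supp(z)|\le m\},\qquad \tilde\sigma_m(x)=\inf\{\|x-P_B(x)\|:|B|=m\}.$$

The following notions come from \cite{KT}, \cite{DKKT} and \cite{DKK}. In each case the symbol for the constant stands for its least admissible value, which is at least $1$.

\begin{defn}
The basis $\mathcal B$ is
\begin{itemize}
\item \textit{$C_q$-quasi-greedy} if $\|x-\mathcal G_m(x)\|\le C_q\|x\|$ for all $x$ and $m$;
\item \textit{$C_{al}$-almost-greedy} if $\|x-\mathcal G_m(x)\|\le C_{al}\,\tilde\sigma_m(x)$ for all $x$ and $m$;
\item \textit{$C_s$-semi-greedy} if $\|x-\mathcal{CG}_m(x)\|\le C_s\,\sigma_m(x)$ for all $x$ and $m$;
\item \textit{$C_{sd}$-super-democratic} if $\|\one_{\varepsilon A}\|\le C_{sd}\|\one_{\eta B}\|$ for all finite sets with $|A|\le|B|$ and all signs $\varepsilon,\eta$.
\end{itemize}
\end{defn}

S. J. Dilworth, N. J. Kalton and D. Kutzarova showed that almost-greedy bases are semi-greedy, and they obtained the converse in spaces of finite cotype \cite[Theorems 3.2 and 3.6]{DKK}. P. M. Bern\'a removed the cotype hypothesis in \cite[Theorem 1.10]{B}. His theorem consists of part a) of Theorem \ref{main} below, together with the following bounds for a semi-greedy basis:
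\begin{equation}\label{old}
C_{sd}\le 2(K_bC_s)^2,\qquad C_q\le K_b\bigl(2+3(K_bC_s)^2\bigr).
\end{equation}
The result was later extended to weights in \cite{B2}, to quasi-Banach spaces in \cite[Theorem 3.1]{BCH}, and to Markushevich bases of Banach spaces in \cite{BL}.

The step that was missing in \cite{DKK} is quasi-greediness. The argument of \cite{B} first takes $x$ finitely supported and builds two perturbed vectors, each with an auxiliary block placed beyond the support of $x$. The estimate for one is substituted into the estimate for the other, the perturbations are sent to zero, and a further argument passes to general $x$. The proofs in \cite{B2} and \cite{BCH} also rely on an auxiliary block, and their bounds for $C_q$ are again quadratic in $C_s$.

Our observation is that the greedy set can play the role of the auxiliary block. When one half of it is deleted from $x$, the other half is a greedy set of what remains, and it has enough elements to pay for restoring the deleted terms. This applies to every $x$ at once and involves no perturbation or limit. We prove the following.

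\begin{thm}\label{main}
Let $\mathcal B$ be a semi-normalized Schauder basis of a Banach space.
\begin{itemize}
\item[a)] If $\mathcal B$ is $C_q$-quasi-greedy and $C_{sd}$-super-democratic, then it is semi-greedy, and $C_s\le C_q+4C_qC_{sd}$.
\item[b)] If $\mathcal B$ is $C_s$-semi-greedy, then it is super-democratic and quasi-greedy, and
$$C_{sd}\le K_b(1+K_b)C_s^2,\qquad C_q\le(1+2K_b)C_s.$$
\end{itemize}
\end{thm}

Since $K_b\ge1$ and $C_s\ge1$, the bounds in b) imply \eqref{old}.

\begin{rem}
The new part is the proof of quasi-greediness. Splitting a set of indices in two is itself a known device; see the comparison of super-democracy parameters in \cite[Section 5]{BBGHO} and the finite-dimensional results of \cite{BL}. We have not found it applied to a greedy set in the way described above. The proof of super-democracy is that of \cite[Proposition 3.3]{DKK} and \cite{B}. Part a) follows the plan of \cite[Theorem 3.2]{DKK} and \cite{B}, except that we delete the large coefficients instead of truncating them, so the truncation operator is not needed. No result from these papers is assumed.
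\end{rem}

\begin{cor}\label{cor}
A semi-normalized Schauder basis of a Banach space is semi-greedy if and only if it is almost-greedy.
\end{cor}

\section{Preliminary results}

Two facts are immediate from the way $\supp(x)$ is listed.
\begin{itemize}
\item[(G1)] For $t>0$, both $\{n:|x_n|>t\}$ and $\{n:|x_n|\ge t\}$ are greedy sets of $x$.
\item[(G2)] If $A$ is a greedy set of $x$ and $E$ is finite, then $A\setminus E$ is a greedy set of $x-P_E(x)$. Indeed, deleting terms does not change the order of the others.
\end{itemize}
We need one lemma for each half of the theorem.

\subsection{Vectors with small coefficients}
The first lemma is a form of \cite[Lemma 2.2]{DKKT}. The averaging in its proof comes from \cite[Section 2]{BBG}.

\begin{lem}\label{small}
Let $\mathcal B$ be $C_q$-quasi-greedy and $C_{sd}$-super-democratic. Let $y\in\X$, $\alpha>0$ and $\Gamma=\{n:|y_n|\ge\alpha\}$. If $|\supp(v)|\le|\Gamma|$ and $|v_n|\le\alpha$ for all $n$, then
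$$\|v\|\le 2C_qC_{sd}\|y\|.$$
\end{lem}

\begin{proof}
Put $E=\supp(v)$ and $\eta_n=y_n/|y_n|$ for $n\in\Gamma$. Take a norm-one functional $f$ with $f(v)=\|v\|$, and signs with $\varepsilon_nf(e_n)=|f(e_n)|$. Then
$$\|v\|\le\alpha\sum_{n\in E}|f(e_n)|=\alpha f(\one_{\varepsilon E})\le C_{sd}\|\alpha\one_{\eta\Gamma}\|.$$
For $0<s\le1$ let $\Gamma_s=\{n:|y_n|>\alpha/s\}\subset\Gamma$. An index $n\in\Gamma$ lies outside $\Gamma_s$ exactly when $s\le\alpha/|y_n|$, so
$$\alpha\one_{\eta\Gamma}=\int_0^1P_{\Gamma\setminus\Gamma_s}(y)\,ds=\int_0^1\Bigl[\bigl(y-P_{\Gamma_s}(y)\bigr)-\bigl(y-P_\Gamma(y)\bigr)\Bigr]ds.$$
By (G1), the integrand has norm at most $2C_q\|y\|$.
\end{proof}

\subsection{Greedy sets on one side of an index}
The second lemma records how partial sums are used in \cite{DKK} and \cite{B}.

\begin{lem}\label{side}
Let $\mathcal B$ be $C_s$-semi-greedy, let $G\ne\emptyset$ be a greedy set of $y$, and let $|\supp(z)|\le|G|$. For every integer $N\ge0$,
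\begin{align}
\|S_N(y)\|&\le K_bC_s\|y-z\| &&\text{if } \min G>N,\label{left}\\
\|(I-S_N)(y)\|&\le(1+K_b)C_s\|y-z\| &&\text{if } \max G\le N.\label{right}
\end{align}
\end{lem}

\begin{proof}
Let $T=S_N$ in the first case and $T=I-S_N$ in the second. Then $T$ annihilates $u=\mathcal{CG}_{|G|}(y)$, and so $\|T(y)\|=\|T(y-u)\|\le\|T\|\,C_s\|y-z\|$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $A=A_m(x)$ with $m\ge1$, and let $\alpha=\min_{n\in A}|x_n|>0$. Take any $z$ supported in a set $B$ with $|B|=m$, and put $y=x-z$. Let $r$ be obtained from $y$ by deleting the coefficients of modulus greater than $\alpha$. By (G1), $\|r\|\le C_q\|y\|$. Outside $A\cup B$ we have $|y_n|=|x_n|\le\alpha$, and hence $r_n=x_n$. Therefore
$$x-P_A(x-r)=r+v,\qquad\text{where } v=P_{B\setminus A}(x-r).$$
The coefficients of $v$ have modulus at most $2\alpha$, while $|y_n|=|x_n|\ge\alpha$ on $A\setminus B$. As $|B\setminus A|=|A\setminus B|$, Lemma \ref{small} applies to $v/2$ and yields
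$$\|x-\mathcal{CG}_m(x)\|\le\|r\|+\|v\|\le(C_q+4C_qC_{sd})\|x-z\|.$$
It remains to take the infimum over $z$.

\medskip
b) \textit{Super-democracy.} Let $1\le|A|\le|B|$ and $N=\max(A\cup B)$. Put $D=\{N+1,\dots,N+|B|\}$ and let $t>1$. Then $D$ is a greedy set of $\one_{\varepsilon A}+t\one_D$, and $B$ is a greedy set of $\one_{\eta B}+\one_D$. Apply \eqref{left} to the first vector with $z=\one_{\varepsilon A}$, and \eqref{right} to the second with $z=\one_D$:
$$\|\one_{\varepsilon A}\|\le tK_bC_s\|\one_D\|\le tK_b(1+K_b)C_s^2\|\one_{\eta B}\|.$$
Now let $t\to1$.

\smallskip
\textit{Quasi-greediness.} Let $A=A_m(x)$ with $m\ge1$, and let $N\in A$ be a median of $A$, so that each of the sets
$$L=\{n\in A:n<N\},\qquad R=\{n\in A:n>N\}$$
has at most $m/2$ elements. Comparing coefficients, we see that
\begin{equation}\label{split}
x-\mathcal G_m(x)=S_{N-1}\bigl(x-P_L(x)\bigr)+(I-S_N)\bigl(x-P_R(x)\bigr).
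\end{equation}
By (G2), $A\setminus L$ is a greedy set of $x-P_L(x)$. Its minimum is $N$, and it has at least $|L|$ elements. So \eqref{left}, with $z=-P_L(x)$, bounds the first term of \eqref{split} by $K_bC_s\|x\|$. Likewise, $A\setminus R$ is a greedy set of $x-P_R(x)$ with maximum $N$ and at least $|R|$ elements. So \eqref{right}, with $z=-P_R(x)$, bounds the second term by $(1+K_b)C_s\|x\|$. Hence
\[
\|x-\mathcal G_m(x)\|\le(1+2K_b)C_s\|x\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, it suffices to know that almost-greediness is equivalent to quasi-greediness plus super-democracy. This is standard (see \cite[Theorem 3.3]{DKKT} and \cite{BBG}), and we include the usual argument for completeness.

Suppose that $\mathcal B$ is quasi-greedy and super-democratic. Let $A=A_m(x)$, $|B|=m\ge1$ and $y=x-P_B(x)$. Then
$$x-\mathcal G_m(x)=\bigl(y-P_{A\setminus B}(y)\bigr)+P_{B\setminus A}(x).$$
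By (G2), the first term has norm at most $C_q\|y\|$. By Lemma \ref{small} with $\alpha=\min_{n\in A}|x_n|$, the second has norm at most $2C_qC_{sd}\|y\|$. Thus $\mathcal B$ is almost-greedy.

Conversely, suppose that $\mathcal B$ is almost-greedy. A set $E$ with $|E|\le m$ can be completed to $m$ elements using arbitrarily large indices. Since $x_ne_n\to0$, it follows that $\|x-\mathcal G_m(x)\|\le C_{al}\|x-P_E(x)\|$. The choice $E=\emptyset$ gives quasi-greediness. Now take $m=|B|$ and the two vectors used above for super-democracy, with $E=A$ for the first and $E=D$ for the second. This gives $\|\one_{\varepsilon A}\|\le tC_{al}\|\one_D\|\le tC_{al}^2\|\one_{\eta B}\|$.
\end{proof}

\begin{rem}\label{scope}
The proof of quasi-greediness needs no spare indices, so it holds unchanged in finite-dimensional spaces. It does not use convexity either: in a $p$-Banach space, $0<p\le1$, the identity \eqref{split} gives $C_q\le(1+2K_b^p)^{1/p}C_s$.
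\end{rem}

\section{Open questions}

The two terms of \eqref{split} are estimated separately, and we do not know how much is lost by doing so.

\textbf{Question 1}: Is the order $K_bC_s$ of the bound for $C_q$ optimal when both $K_b$ and $C_s$ are large?

Like the theorem of \cite{B}, Theorem \ref{main} concerns Schauder bases. Corollary \ref{cor} remains true for Markushevich bases of Banach spaces \cite{BL}, but a semi-greedy Markushevich basis of a quasi-Banach space need not be quasi-greedy \cite{B3}. In view of Remark \ref{scope}, any extension of our argument to Markushevich bases must therefore bring in local convexity at some new point.

\textbf{Question 2}: Can a splitting of the greedy set replace the separation argument of \cite{BL}?

\end{document}
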